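\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbf R}

\begin{document}
\title[A short proof of stability of the Bernstein type theorem]{A short proof of the stability of the Bernstein type theorem for the minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Wang and Zhu classified the solutions of the minimal surface equation in a convex domain $\Omega\subsetneq\R^n$ whose boundary value is a bounded, uniformly continuous perturbation of a linear function. There is exactly one, unless $\Omega$ is a half space, in which case their graphs foliate $\Omega\times\R$. We give a short proof from four textbook facts. The Bernstein type theorem of Edelen and Wang is not assumed. It is proved along the way, for all convex domains at once, by integration by parts.
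\end{abstract}
\maketitle

\section{Introduction}

An entire solution of the minimal surface equation in $\R^n$ is affine when $n\leq7$ (see \cite{Bernstein,DeGiorgi,Almgren,Simons}), and it need not be when $n\geq8$ (see \cite{BDGG}). The dimension stops playing a role once the graph has a flat boundary. Edelen and Wang \cite{EW} proved that a solution in a convex domain $\Omega\subsetneq\R^n$ with linear boundary value is affine. It is therefore unique, except that over a half space its graph can be turned about its boundary. Jiang, Wang and Zhu \cite{JWZ} showed that this picture survives a bounded, uniformly continuous perturbation of the boundary value. Our purpose is to give a short proof of their theorem.

We first fix the notation. Throughout, $n\geq2$ and $\Omega\subsetneq\R^n$ is a convex domain. The function $l$ is linear, $\phi:\R^n\to\R$ is bounded and uniformly continuous, and $\|\phi\|=\sup|\phi|$. A \emph{solution} is a function $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with
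\begin{equation}\label{mse}
\mathcal Mu:=\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0\mbox{ in }\Omega.
\end{equation}
No condition is imposed at infinity. The boundary condition is
\begin{equation}\label{bv}
u=l+\phi\mbox{ on }\partial\Omega.
\end{equation}
After a rigid motion of $\R^n$ and the addition of a constant to $u$, we may and do assume that
$$
0\in\partial\Omega\quad\mbox{and}\quad\Omega\subset\R^n_+:=\{x_n>0\}.
$$
In particular, $\Omega$ is a half space exactly when $\Omega=\R^n_+$.

\begin{theorem}[{\cite[Theorem 1.1]{JWZ}}]\label{main}
The problem \eqref{mse}-\eqref{bv} has the following solutions.
\begin{itemize}
\item[1.] If $\Omega$ is not a half space, there is exactly one.
\item[2.] If $\Omega=\R^n_+$, then for each $c\in\R$ there is exactly one solution $u_c$ with $|u_c-l-cx_n|\leq\|\phi\|$, and there are no others. Their graphs foliate $\R^n_+\times\R$, in the sense that
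$$
\Phi(x,c)=(x,u_c(x))
$$
is a homeomorphism of $\R^n_+\times\R$ onto itself.
\end{itemize}
\end{theorem}

The uniqueness question goes back to Nitsche \cite{Nitsche}, who raised it for planar domains contained in a wedge of angle less than $\pi$. The answer there is positive for bounded data, by Miklyukov \cite{Miklyukov} and Hwang \cite{Hwang}, and negative in general, by Collin \cite{Collin}. See also Sa Earp and Rosenberg \cite{SR}. In higher dimensions, existence for continuous data is due to Massari and Miranda \cite{MM}. As in \cite{JWZ}, we obtain uniqueness from a comparison theorem.

\begin{theorem}[{\cite[Theorem 1.3]{JWZ}}]\label{comparison}
Suppose that $\Omega$ is not a half space. For $i=1,2$, let $u_i$ be a solution with boundary value $l_i+\phi_i$, where $l_i$ is linear and $\phi_i$ is bounded and uniformly continuous. Then the inequality $u_1\leq u_2$ holds in $\Omega$ as soon as it holds on $\partial\Omega$.
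\end{theorem}

The known proof of these results has two substantial parts, and we replace both.

The first part is the theorem of Edelen and Wang. Its proof in \cite{EW} treats half spaces, slabs and the remaining domains separately. It uses compactness of minimizing currents, tangent cones, induction on the dimension, Allard's regularity theorem and a maximum principle for varifolds. A second proof, by Du, Mooney, Yang and Zhu \cite{DMYZ}, has the same three cases and uses Hopf type barriers and an ABP type measure estimate. These arguments also cover minimizing currents and anisotropic functionals respectively, which ours does not. We work with a single quantity, the excess $\mathcal E(R)\geq0$ of the graph over the pencil of hyperplanes through a fixed subspace of codimension two. Integration by parts shows that $\mathcal E$ is bounded and nondecreasing, and that
$$
\mathcal E(R)\leq C\delta+C_\delta\sqrt{R\,\mathcal E'(R)}\quad\mbox{for all small }\delta>0.
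$$
This forces $\mathcal E\equiv0$. There are no cases, and no limit surface is taken.

The second part is the linear theory of \cite[Section 3 and Appendix A]{JWZ}, which studies positive solutions in cones through the boundary Harnack inequality. We replace it by one application of the interior weak Harnack inequality.

Several ideas are borrowed. From \cite{JWZ} we take the exhaustion, the truncation of $u_1-u_2$ that gives uniform ellipticity, and the outline of Section \ref{foliation}. The trapping argument in Corollary \ref{height} is also theirs. They use it in the half space, and we use it in every domain. Comparing area ratios with those of a half hyperplane is the strategy of \cite{EW} in the half space, and both \cite{EW} and \cite{DMYZ} use area minimization to exclude vertical sheets. The rotational vector field in Step 3 of Section \ref{linear} comes from Allard's study of stationary cones with linear boundary \cite[Section 5]{Allard}. Restoring monotonicity by attaching an exterior piece to the surface is a device of Gromov and of Ekholm, White and Wienholtz (see \cite{EWW}). The Liouville argument in Section \ref{uniqueness} is of the kind introduced by Moser \cite{Moser}. We do not revisit the supplement \cite[Proposition 5.5]{JWZ} on the differentiability of the foliation for $C^1$ data.

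Section \ref{existence} gives a barrier and the existence of solutions, and Section \ref{linear} treats linear boundary values. Theorem \ref{comparison} and the first part of Theorem \ref{main} are proved in Section \ref{uniqueness}, and the second part in Section \ref{foliation}. The four facts (A1)--(A4) that we quote are stated in Appendix \ref{appendix}.

\section{Existence: a barrier and an exhaustion}\label{existence}

\subsection{Construction of the barrier}
All our boundary estimates come from the classical logarithmic barrier (compare \cite[Section 14.1]{GT}).

\begin{lemma}\label{barrier}
For each $A\geq1$ there is $K=K(n,A)$ with the following property. Let $x_0\in\partial\Omega$ and $\varepsilon\geq0$, let $h$ be affine with $|\nabla h|\leq A$, and let $u$ be a solution in an open set $D\subset\Omega$. If
$$
|u-h|\leq A\mbox{ in }D\cap B_1(x_0),\qquad |u-h|\leq\varepsilon+A|x-x_0|^2\mbox{ on }\partial D\cap B_1(x_0),
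$$
then $|u-h|\leq\varepsilon+K|x-x_0|$ in $D\cap B_1(x_0)$.
\end{lemma}

\begin{proof}
By convexity we can take $x_0=0$ and $D\subset\R^n_+$. Put $\mu=8nA$ and $k=4A\mu e^{\mu A}$, and define
$$
\psi(t)=\mu^{-1}\log(1+kt),\qquad b=h+\varepsilon+A|x|^2+\psi(x_n).
$$
Then $\psi''=-\mu(\psi')^2$, and $\psi'\geq4A$ wherever $\psi\leq A$. In the set $D'=D\cap B_1\cap\{\psi(x_n)<A\}$ we therefore have $W_b:=\sqrt{1+|\nabla b|^2}\leq4A+\psi'\leq2\psi'$, and so
$$
W_b^3\,\mathcal Mb=2A\left(nW_b^2-|\nabla b|^2\right)+\psi''\left(W_b^2-(\partial_nb)^2\right)\leq8nA(\psi')^2+\psi''=0.
$$
The hypotheses give $u\leq b$ on $\partial D'$ and in $(D\cap B_1)\setminus D'$. By (A1), $u\leq b$ in all of $D\cap B_1$. This is the upper bound, with $K=A+k/\mu$. For the lower bound, replace $(u,h)$ by $(-u,-h)$.
\end{proof}

\subsection{Proof of existence}
We solve the Dirichlet problem near an arbitrary given solution.

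\begin{proposition}\label{exist}
Let $w$ be a solution in $\Omega$, and let $g\in C^0(\partial\Omega)$ satisfy $|g-w|\leq M$ on $\partial\Omega$. Then there is a solution $v$ with $v=g$ on $\partial\Omega$ and $|v-w|\leq M$ in $\Omega$.
\end{proposition}

\begin{proof}
Extend $g$ continuously to $\bar\Omega$, keeping $|g-w|\leq M$. Exhaust $\Omega$ by smooth convex domains $\Omega_k\subset\subset\Omega$. By (A2) there is a solution $v_k$ in $\Omega_k$ equal to $g$ on $\partial\Omega_k$, and $|v_k-w|\leq M$ by (A1). By (A3), a subsequence converges in $C^2_{loc}(\Omega)$ to a function $v$ with $\mathcal Mv=0$ and $|v-w|\leq M$.

Given $x_0\in\partial\Omega$ and $\varepsilon>0$, choose $A\geq1$ so large that
$$
|w-g(x_0)|+M\leq A,\qquad|g-g(x_0)|\leq\varepsilon+A|x-x_0|^2\quad\mbox{ in }\bar\Omega\cap B_1(x_0).
$$
Apply Lemma \ref{barrier} to $v_k$, with $D=\Omega_k$ and $h\equiv g(x_0)$. In the limit we get $|v-g(x_0)|\leq\varepsilon+K|x-x_0|$ near $x_0$. Hence $v$ attains the boundary value $g$ continuously.
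\end{proof}

\section{Linear boundary value: vanishing of the excess}\label{linear}

The aim of this section is a new proof of the following result.

\begin{theorem}[Edelen--Wang]\label{flat}
If $v$ is a solution with $v=l$ on $\partial\Omega$, then $v=l+cx_n$ in $\Omega$ for some constant $c$. Moreover, $c=0$ unless $\Omega=\R^n_+$.
\end{theorem}

Extend $v$ to $\R^n$ by setting $v=l$ outside $\Omega$, and write $d(x)=\dist(x,\partial\Omega)$.

\begin{lemma}\label{lip}
The extended function $v$ is locally Lipschitz in $\R^n$.
\end{lemma}

\begin{proof}
It is enough to bound $|\nabla v(x)|$ for $x\in\Omega\cap B_R$ with $d(x)<1/2$. Apply Lemma \ref{barrier} at a boundary point nearest to $x$, with $D=\Omega$, $h=l$, $\varepsilon=0$ and $A=1+|\nabla l|+\sup_{B_{R+2}}|v-l|$. It gives $|v-l|\leq2Kd(x)$ in $B_{d(x)}(x)$, and (A3) in this ball gives the bound.
\end{proof}

Let $\Sigma$ be the graph of $v$ over the whole half space $\R^n_+$. Put
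$$
W=\sqrt{1+|\nabla v|^2},\qquad X=\nabla v/W,\qquad\nu=(-X,1/W).
$$
We regard the unit normal $\nu$ also as a vector field independent of $x_{n+1}$. It is divergence free in $\Omega\times\R$. Points of $\R^{n+1}$ are denoted by $p$, balls about the origin of $\R^{n+1}$ by $\mathbf B_R$, and the gradient in $\R^{n+1}$ by $\bar\nabla$.

Since $v$ is a solution in $\Omega$, we have
\begin{equation}\label{weak}
\int_{\R^n_+}X\cdot\nabla\chi\,dx=0,\qquad\int_\Sigma\Div_\Sigma Y=0
\end{equation}
for all compactly supported Lipschitz maps $\chi:\R^n\to\R$ and $Y:\R^n\to\R^{n+1}$ that vanish outside $\Omega$. For supports inside $\Omega$ these are the usual weak forms of minimality. In general, replace $\chi$ by $(\chi-\varepsilon)_+-(-\chi-\varepsilon)_+$, treat each component of $Y$ in the same way, and let $\varepsilon\to0$ using Lemma \ref{lip}.

The boundary of $\Sigma$ is the subspace $L=\{(x,l(x)):x_n=0\}$. The plane $L^\perp$ has an orthonormal basis $e_n,f$ with $\kappa:=f\cdot e_{n+1}>0$. In $\R^n_+\times\R$ we define $r>0$, $\theta\in(0,\pi)$ and a unit vector field $\xi$ by
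$$
p\cdot e_n=r\sin\theta,\qquad p\cdot f=-r\cos\theta,\qquad\xi=r\bar\nabla\theta=\cos\theta\,e_n+\sin\theta\,f.
$$
The level sets of $\theta$ are the graphs of the functions $l+cx_n$ over $\R^n_+$, with $c$ increasing in $\theta$, and $\xi$ is their upward normal. Let $\theta_0$ be the angle for which $c=0$. The field $r\xi=(p\cdot e_n)f-(p\cdot f)e_n$ is linear and skew symmetric. Moreover,
$$
\Div\xi=0,\qquad\xi\cdot p=0,\qquad\xi\cdot e_{n+1}=\kappa\sin\theta.
$$

Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Write $s=|p|/R$ and $\eta_R(p)=\eta(s)$. On $\Sigma$ let
$$
\tau=\nu\cdot\xi,\qquad\sigma=\nu\cdot p/|p|,
$$
and define the \emph{excess}
$$
\mathcal E(R)=R^{-n}\int_\Sigma(1-\tau)\,\eta_R\geq0.
$$
Below, $C$ denotes constants that depend only on $n$ and $\eta$.

\begin{proof}[Proof of Theorem \ref{flat}]
We show in four steps that $\mathcal E\equiv0$.

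\smallskip
{\it Step 1. The excess is bounded, and little of it comes from $\theta$ near $0$ or $\pi$.}
We apply the divergence theorem to bounded fields that are singular only along $L$. This is legitimate because $L$ has codimension two: cutting off the set $\{r<\rho\}$ costs $O(\rho)$.

For $\alpha\in(\theta_0,\pi)$, consider the region
$$
G=\{p\in\R^n_+\times\R:\theta>\alpha,\ x_{n+1}<v(x)\}
$$
between two Lipschitz graphs. Since $v=l$ outside $\Omega$, we have $\bar G\setminus L\subset\Omega\times\R$. In $G$ the field $\eta_R(\nu-\xi)$ has divergence $\nu\cdot\bar\nabla\eta_R\leq C/R$. Its outward normal component is $(1-\tau)\eta_R$ on the top of $G$, which is $\Sigma\cap\{\theta>\alpha\}$. On the bottom it is $(1-\nu\cdot\xi)\eta_R\geq0$. As $|G\cap\mathbf B_R|\leq C(\pi-\alpha)R^{n+1}$, we obtain
\begin{equation}\label{top}
\int_{\Sigma\cap\{\theta>\alpha\}}(1-\tau)\eta_R\leq C(\pi-\alpha)R^n\quad\mbox{for }\theta_0<\alpha<\pi.
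\end{equation}
In the same way, the field $\eta_R(\xi-\nu)$ in $\{\theta<\alpha,\ x_{n+1}>v(x)\}$ gives
\begin{equation}\label{bottom}
\int_{\Sigma\cap\{\theta<\alpha\}}(1-\tau)\eta_R\leq C\alpha R^n\quad\mbox{for }0<\alpha<\theta_0.
\end{equation}
Almost everywhere on $\{v=l\}$ we have $\nabla v=\nabla l$, and hence $\tau=1$. Letting $\alpha\to\theta_0$ therefore shows that $\mathcal E\leq C$.

Next, $\eta_R\xi$ is divergence free in the part of $\R^n_+\times\R$ below $\Sigma$. This region is bounded by $\Sigma$ and by the vertical half hyperplane $\{\theta=0\}$, on which $\xi=e_n$ is the inner normal. So $\int_\Sigma\tau\eta_R=m_0R^n$, where $m_0=\int_{\R^n_+}\eta(|x|)\,dx$. Consequently
\begin{equation}\label{area}
\mathcal E(R)=R^{-n}\int_\Sigma\eta_R-m_0,\qquad|\Sigma\cap\mathbf B_R|\leq\int_\Sigma\eta_{2R}\leq CR^n.
\end{equation}

\smallskip
{\it Step 2. The excess is nondecreasing.}
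For $0<\lambda<1$ let $v_\lambda(x)=\lambda v(x/\lambda)$. Since $\Omega$ is convex and $0\in\bar\Omega$, we have $\lambda\Omega\subset\Omega$. Hence $v_\lambda=l=v$ outside $\Omega$, and we may use $\chi=\zeta\,(v_\lambda-v)$ in \eqref{weak}, where $\zeta(x)=\eta_R(x,v(x))$. The convexity of the area integrand gives $X\cdot\nabla(v_\lambda-v)\leq W(x/\lambda)-W(x)$. After a change of variables we find
$$
0\leq\int_{\R^n_+}\left(\lambda^n\zeta(\lambda x)-\zeta(x)\right)W\,dx+\int_{\R^n_+}(v_\lambda-v)\,X\cdot\nabla\zeta\,dx.
$$
Divide by $\lambda-1<0$ and let $\lambda\to1$. As $v$ is locally Lipschitz, dominated convergence yields
$$
\int_{\R^n_+}\left[n\zeta+\left(x+\frac{v-x\cdot\nabla v}{W^2}\,\nabla v\right)\cdot\nabla\zeta\right]W\,dx\leq0.
$$
The vector in parentheses is the horizontal part of the tangent vector $p-(p\cdot\nu)\nu$. Its product with $\nabla\zeta$ is thus the derivative of $\eta_R$ along that tangent vector, which is $s\eta'(s)(1-\sigma^2)$. So $\int_\Sigma[n\eta(s)+s\eta'(s)(1-\sigma^2)]\leq0$, and \eqref{area} gives
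\begin{equation}\label{mono}
R\,\mathcal E'(R)=-R^{-n}\int_\Sigma\left[n\eta(s)+s\eta'(s)\right]\geq R^{-n}\int_\Sigma s|\eta'(s)|\,\sigma^2\geq0.
\end{equation}

\smallskip
{\it Step 3. The derivative of the excess controls $1-\tau^2$.}
Consider the field $Y=(\theta-\theta_0)\,\eta_R\,r\xi$. It is Lipschitz in $\R^n_+\times\R$, and it vanishes on $L$ and on the part of $\Sigma$ over $\R^n_+\setminus\Omega$. Its restriction to $\Sigma$, viewed as a function of $x$ and extended by zero, is therefore admissible in \eqref{weak}. Skew symmetry gives $\Div_\Sigma(r\xi)=0$, and
$$
\nabla^\Sigma\theta\cdot r\xi=1-\tau^2,\qquad\nabla^\Sigma\eta_R\cdot r\xi=-(\bar\nabla\eta_R\cdot\nu)\,r\tau=-\frac rR\,\eta'(s)\,\sigma\tau.
$$
Since $r/R\leq s$, the identity $\int_\Sigma\Div_\Sigma Y=0$ implies
\begin{equation}\label{tilt}
\int_\Sigma(1-\tau^2)\eta_R\leq\pi\int_\Sigma s|\eta'(s)|\,|\sigma|\leq CR^n\sqrt{R\,\mathcal E'(R)}.
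\end{equation}
The last inequality follows from the Cauchy--Schwarz inequality, \eqref{area} and \eqref{mono}.

\smallskip
{\it Step 4. The excess vanishes.}
Let $0<\delta<\min\{\theta_0,\pi-\theta_0\}$. At points of $\Sigma$ with $\delta\leq\theta\leq\pi-\delta$, the fact that $\nu$ points upward gives
$$
2(1+\tau)=|\nu+\xi|^2\geq\left((\nu+\xi)\cdot e_{n+1}\right)^2\geq\kappa^2\sin^2\delta.
$$
At these points, then, $1-\tau\leq2(1-\tau^2)/(\kappa\sin\delta)^2$. We use \eqref{tilt} there, and \eqref{top} and \eqref{bottom} on the rest of $\Sigma$, to get
$$
\mathcal E(R)\leq C\delta+\frac{C}{\kappa^2\sin^2\delta}\sqrt{R\,\mathcal E'(R)}.
$$
As $\mathcal E$ is bounded and nondecreasing, there are $R_j\to\infty$ with $R_j\mathcal E'(R_j)\to0$. Therefore $\sup\mathcal E=\lim\mathcal E(R_j)\leq C\delta$. Since $\delta$ can be arbitrarily small, $\mathcal E\equiv0$.

It follows that $\nu=\xi$ on the graph over $\Omega$, so $\theta$ is constant on this connected surface. In other words, $v=l+cx_n$ in $\Omega$. If $\Omega\neq\R^n_+$, then $\partial\Omega$ contains a point with $x_n>0$, and the boundary condition forces $c=0$.
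\end{proof}

This gives a height estimate for the perturbed problem.

\begin{corollary}\label{height}
Every solution $u$ of \eqref{mse}-\eqref{bv} satisfies $|u-l-cx_n|\leq\|\phi\|$ in $\Omega$ for some constant $c$, and $c=0$ unless $\Omega=\R^n_+$.
\end{corollary}

\begin{proof}
Proposition \ref{exist}, with $w=u$ and $g=l$, provides a solution $v$ with boundary value $l$ and $|u-v|\leq\|\phi\|$. Apply Theorem \ref{flat} to $v$.
\end{proof}

\section{Uniqueness}\label{uniqueness}

We first check that the boundary value is attained uniformly. This is the only place where the uniform continuity of $\phi$ is needed.

\begin{lemma}\label{modulus}
Let $u$ solve \eqref{mse}-\eqref{bv} with $|u-l|\leq\|\phi\|$. For each $\varepsilon>0$ there is $\delta>0$, depending only on $n$, $\varepsilon$, $\phi$ and an upper bound for $|\nabla l|$, such that
$$
|u(x)-u(x_0)|\leq\varepsilon\quad\mbox{whenever }x\in\Omega,\ x_0\in\partial\Omega,\ |x-x_0|\leq\delta.
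$$
\end{lemma}

\begin{proof}
Choose $A\geq1+|\nabla l|+2\|\phi\|$ with $|\phi(x)-\phi(y)|\leq\varepsilon/2+A|x-y|^2$ for all $x,y$. Lemma \ref{barrier}, with $D=\Omega$ and $h=l+\phi(x_0)$, gives $|u(x)-u(x_0)|\leq\varepsilon/2+(K+A)|x-x_0|$ in $\Omega\cap B_1(x_0)$.
\end{proof}

The next proposition holds for every $\Omega$, including the half space.

\begin{proposition}\label{order}
For $i=1,2$, let $u_i$ be a solution with boundary value $l_i+\phi_i$ and with $|u_i-l_i|\leq\|\phi_i\|$ in $\Omega$. Here $l_i$ is linear and $\phi_i$ is bounded and uniformly continuous. If $u_1\leq u_2$ on $\partial\Omega$ and $l_1-l_2$ is bounded above in $\Omega$, then $u_1\leq u_2$ in $\Omega$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. By Lemma \ref{modulus} there is $\delta>0$ such that $u_1-u_2\leq\varepsilon$ wherever $d\leq2\delta$. Applying (A3) in balls of radius $\delta$, we see that $\nabla u_1$ and $\nabla u_2$ are bounded in $U=\{x\in\Omega:d(x)>\delta\}$. Thus $\Div(a\nabla(u_1-u_2))=0$ in $U$, where the matrix
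$$
a=\int_0^1D^2F\left(t\nabla u_1+(1-t)\nabla u_2\right)dt,\qquad F(q)=\sqrt{1+|q|^2},
$$
is uniformly elliptic. Set $a=I$ in $\R^n\setminus U$.

Let $w=(u_1-u_2-\varepsilon)_+$ in $\Omega$ and $w=0$ elsewhere. This function is bounded. In $U$ it is the maximum of two solutions of $\Div(a\nabla\,\cdot\,)=0$, and it vanishes in a neighborhood of $\R^n\setminus U$. So it is a weak subsolution in all of $\R^n$. With $m=\sup w$, the function $m-w$ is a nonnegative supersolution that equals $m$ on $\{x_n\leq0\}$. By (A4),
$$
\frac m2\leq\frac1{|B_{2R}|}\int_{B_{2R}}(m-w)\,dx\leq C\inf_{B_R}(m-w)\to0\quad\mbox{as }R\to\infty.
$$
Hence $m=0$, which means that $u_1\leq u_2+\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Corollary \ref{height} gives $|u_i-l_i|\leq\|\phi_i\|$. The set $P=\{l_1-l_2>\|\phi_1\|+\|\phi_2\|\}$ is empty or an open half space, and it misses $\partial\Omega$ because $u_1\leq u_2$ there. If $P$ met $\Omega$, it would be contained in $\Omega$, and the convex domain $\Omega$ would itself be a half space. So $l_1-l_2$ is bounded above in $\Omega$, and Proposition \ref{order} applies.
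\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Existence is Proposition \ref{exist} with $w=l$ and $g=l+\phi$. Uniqueness follows from Theorem \ref{comparison}.
\end{proof}

\section{The foliation by solutions}\label{foliation}

Now let $\Omega=\R^n_+$. The linear functions $l+cx_n$ all agree on $\partial\Omega$, so the results of Section \ref{uniqueness} apply with any of them in place of $l$.

\begin{proof}[Proof of the second part of Theorem \ref{main}]
For each $c\in\R$, Proposition \ref{exist} with $w=l+cx_n$ and $g=l+\phi$ gives a solution $u_c$ of \eqref{mse}-\eqref{bv} with
\begin{equation}\label{uc}
|u_c-l-cx_n|\leq\|\phi\|.
\end{equation}
By Proposition \ref{order} it is the only solution satisfying \eqref{uc}. By Corollary \ref{height}, every solution is one of the $u_c$. If $c<c'$, Proposition \ref{order} gives $u_c\leq u_{c'}$. These two functions differ by \eqref{uc}, so $u_c<u_{c'}$ in $\R^n_+$ by (A1).

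Suppose that $c_k\to c$. By \eqref{uc} and (A3), every subsequence of $u_{c_k}$ has a further subsequence that converges in $C^2_{loc}(\R^n_+)$. The limit satisfies \eqref{mse} and \eqref{uc}. It also satisfies \eqref{bv}, because the number $\delta$ in Lemma \ref{modulus} can be chosen independently of $k$. So the limit is $u_c$. Hence $u_{c_k}\to u_c$ locally uniformly, and $\Phi$ is continuous.

For fixed $x\in\R^n_+$, the function $c\mapsto u_c(x)$ is continuous and strictly increasing. By \eqref{uc} it maps $\R$ onto $\R$. Thus $\Phi$ is a bijection. Finally, for an open set $V\subset\R^n_+$ and $c<c'$, the set
$$
\Phi\left(V\times(c,c')\right)=\{(x,t):x\in V,\ u_c(x)<t<u_{c'}(x)\}
$$
is open. Therefore $\Phi$ is a homeomorphism.
\end{proof}

\appendix
\section{Some standard results}\label{appendix}

We use the following facts from \cite{GT}.

\smallskip\noindent
(A1) {\it Maximum principle} \cite[Theorems 10.1 and 3.5]{GT}. Let $D$ be bounded and open, and let $u,b\in C^2(D)\cap C^0(\bar D)$ satisfy $\mathcal Mb\leq0=\mathcal Mu$. If $u\leq b$ on $\partial D$, then $u\leq b$ in $D$. If $u_1\leq u_2$ are solutions in a connected open set, then either $u_1<u_2$ or $u_1\equiv u_2$ there.

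\smallskip\noindent
(A2) {\it Dirichlet problem} \cite[Theorem 16.8]{GT}. If $D$ is a smooth bounded convex domain and $g\in C^0(\partial D)$, then there is $u\in C^2(D)\cap C^0(\bar D)$ with $\mathcal Mu=0$ in $D$ and $u=g$ on $\partial D$.

\smallskip\noindent
(A3) {\it Interior estimates} \cite[Theorem 16.5 and Corollary 16.7]{GT}. If $\mathcal Mu=0$ in $B_\rho(x)$, then
$$
|\nabla u(x)|\leq C\exp\left(C\rho^{-1}\osc_{B_\rho(x)}u\right),\qquad C=C(n).
$$
Higher derivatives are also bounded in the interior in terms of the oscillation. In particular, a locally uniformly bounded sequence of solutions has a subsequence that converges in $C^2_{loc}$.

\smallskip\noindent
(A4) {\it Weak Harnack inequality} \cite[Theorem 8.18]{GT}. Let $a(x)$ be a measurable symmetric matrix with $\Lambda^{-1}I\leq a\leq\Lambda I$. If $z\in W^{1,2}(B_{4R})$ is nonnegative and $\Div(a\nabla z)\leq0$ weakly, then
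$$
\frac1{|B_{2R}|}\int_{B_{2R}}z\,dx\leq C(n,\Lambda)\inf_{B_R}z.
$$

\end{document}
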